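\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[paper=a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\jac}{Jac}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\numberwithin{equation}{section}

\title[Real-analytic rigidity of polynomial automorphisms]{A short proof of
real-analytic rigidity for polynomial automorphisms of $\C^2$}
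\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parskip}{.2em}

\begin{abstract}
Cantat and Dujardin proved that a real-analytic conjugacy between polynomial
automorphisms of $\C^2$ of positive entropy is polynomial, up to complex
conjugation, as soon as some saddle has two non-real multipliers. We give a short
and elementary proof. It rests on the density of transverse homoclinic points in
the real-analytic topology, and on the simple connectedness of $\C^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Rigidity of conjugacies}
Friedland and Milnor~\cite{friedland-milnor} asked to what extent a conjugacy
between two polynomial automorphisms of $\C^2$, holomorphic or merely
differentiable, forces them to be conjugate in the group $\Aut(\C^2)$ of
polynomial automorphisms. For maps of positive entropy, Cantat and Dujardin
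settled the holomorphic case in~\cite{conjugate}. They then obtained the following
result, which is Theorem~A of~\cite{rigidity}, in the sharper form of
\cite[Thm~7.1]{rigidity}. We write $\kappa(z,w)=(\overline z,\overline w)$ and
$\overline g=\kappa\circ g\circ\kappa$.

\begin{mthm}[Cantat--Dujardin]\label{mthm:main}
Consider $f,g\in\Aut(\C^2)$ of positive entropy, and a real-analytic
diffeomorphism $\varphi$ of $\C^2$ such that $\varphi\circ f=g\circ\varphi$.
If $f$ has a saddle periodic point neither of whose multipliers is real, then
$\varphi$ or $\kappa\circ\varphi$ belongs to $\Aut(\C^2)$. In particular, the
conjugacy class of $f$ in $\Aut(\C^2)$ contains $g$ or $\overline g$.
\end{mthm}

The argument of~\cite{rigidity} starts from the fact that $\varphi$ is holomorphic
or antiholomorphic along each of the two invariant manifolds of the saddle. Two
difficulties remain. The first is to spread this information to $\C^2$. This is
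done by constructing a Zariski dense set of saddles with non-real multipliers, by
means of horseshoes and of an asymptotic formula for the multipliers of shadowing
orbits \cite[\S 6]{rigidity}. The second, and more serious, is to exclude the
\emph{mixed case}, in which $\varphi$ is holomorphic along one manifold and
antiholomorphic along the other. For this, Cantat and Dujardin prove that $f$
preserves no real-analytic foliation with complex leaves
\cite[\S\S 4--5]{rigidity}. They use Brunella's theorem on algebraic
foliations~\cite{brunella} and the non-existence of smooth Julia slices
\cite[\S 2]{rigidity}; the latter depends in turn on quasi-expansion, hedgehogs,
hyperbolicity criteria, and a theorem of Bedford and Kim on multipliers.

We know of no other proof. The later paper~\cite{multiplier} shows that the $C^1$
conjugacy class of a H\'enon map of given degree is finite, but does not identify
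this class or the conjugacies. Our purpose is to prove Theorem~\ref{mthm:main}
without any of the tools just listed. The theorems of~\cite{rigidity} on
foliations, Julia slices and multipliers are neither used nor reproved here.

\subsection{Homoclinic points and flat charts}
The main step does not require $f$ and $g$ to be polynomial.

\begin{mthm}\label{mthm:holomorphic}
Let $f$ and $g$ be holomorphic automorphisms of $\C^2$ with constant Jacobians,
and let $\varphi$ be a real-analytic diffeomorphism of $\C^2$ such that
$\varphi\circ f=g\circ\varphi$. Suppose that $f$ has a saddle fixed point $p$ with
two non-real multipliers and with a transverse homoclinic point. Then $\varphi$ is
holomorphic or antiholomorphic.
\end{mthm}

The proof involves no periodic point other than $p$. The transverse homoclinic
points of $p$ accumulate on each of their number along directions that span the
real tangent space. They are therefore dense for the real-analytic Zariski
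topology, which removes the first difficulty. Since their orbits tend to $p$ in
both directions of time, it also follows that
\begin{center}
\emph{a real-analytic function $h$ such that $h\circ f=ch+c'$, with $c,c'\in\C$,
is constant.}
\end{center}
Two applications of this principle remove the second difficulty. The first shows
that the real Jacobian of $\varphi$ is constant. In the mixed case, this yields
local holomorphic coordinates that are canonical up to affine changes. As $\C^2$
is simply connected, such a coordinate extends to an entire function $x$ with
$x\circ f=cx+c'$, and the second application gives a contradiction.

To deduce Theorem~\ref{mthm:main} one could quote~\cite{conjugate}. We give
instead a proof of a few lines, based on Harnack's inequality. Thus, beyond
textbook material, only three classical facts are used: the Friedland--Milnor
normal form, the basic properties of the Green functions, and the existence of
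transverse homoclinic points. They are stated in \S\ref{subs:facts}.

\subsection{Sources of the ideas}
The division into holomorphic, antiholomorphic and mixed cases is taken
from~\cite[\S 7]{rigidity}, as are the statement of Lemma~\ref{lem:leaves} and the
two line fields of the mixed case. That a non-real multiplier is incompatible with
a tangent line is an idea of Fatou~\cite[\S 46]{fatou}, also used
in~\cite{rigidity}, and~\eqref{eq:passage} is a crude relative of the estimates
of~\cite[\S 6]{rigidity}. Deriving an affine structure from an area form and two
invariant foliations is a familiar device for Anosov diffeomorphisms: see
Avez~\cite{avez} and Benoist--Labourie~\cite{benoist-labourie}, and compare with
Ghys~\cite{ghys} in the holomorphic setting. The use of the functions
$G^\pm\circ\varphi$ to bound the growth of $\varphi$ comes from Bera, Pal and
Verma~\cite{bera-pal-verma}, who credit an idea of Buzzard and Forn{\ae}ss, and
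from~\cite{conjugate}. These papers determine $G^\pm\circ\varphi$ exactly, whereas
we only need an upper bound on tori.

\subsection{Plan of the paper}
Section~\ref{sec:density} establishes the density of homoclinic points.
Theorem~\ref{mthm:holomorphic} is proved in Section~\ref{sec:real}, and
Theorem~\ref{mthm:main} in Section~\ref{sec:polynomial}.

\subsection{Notation}
The multipliers of a point $p$ of period $n$ are the eigenvalues of $df^n_p$. For
a saddle they are denoted by $\lambda^s$ and $\lambda^u$, with
$\abs{\lambda^s}<1<\abs{\lambda^u}$. The stable and unstable manifolds $W^s(p)$
and $W^u(p)$ are injectively immersed Riemann surfaces, and a \emph{transverse
homoclinic point} is a point other than $p$ at which they meet transversally. We
set $\omega=dz\wedge dw$, so that $f^*\omega=\jac(f)\,\omega$. Finally,
$d\varphi=\partial\varphi+\dbar\varphi$ is the decomposition of a differential
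into its $\C$-linear and $\C$-antilinear parts.

\section{Density of homoclinic points}\label{sec:density}

In this section and the next, $f$ and $p$ are as in
Theorem~\ref{mthm:holomorphic}, and $H$ is the set of transverse homoclinic points
of $p$. It is non-empty and $f$-invariant, so it meets every neighborhood of $p$.

\begin{lem}\label{lem:spiral}
Let $\tau\in H$, and let $h$ be a real $C^1$ function, defined near $\tau$, that
vanishes on $H$. Then $dh_\tau=0$.
\end{lem}

\begin{proof}
We show that $dh_\tau$ vanishes on $T_\tau W^s(p)$. The same argument for $f^{-1}$
deals with $T_\tau W^u(p)$, and these two lines span $T_\tau\C^2$.

\smallskip
\noindent{\bf Step 1.-- Passing near the saddle.}
Take holomorphic coordinates $(x,y)$ centered at $p$ in which the local unstable
and stable manifolds are $\set{y=0}$ and $\set{x=0}$. As both axes are locally
invariant,
\[
f(x,y)=\big(\lambda^u x\,e^{a(x,y)},\ \lambda^s y\,e^{b(x,y)}\big)
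\]
for some holomorphic germs $a$, $b$ vanishing at the origin. There are constants
$\theta<1$ and $C$ such that, on every small enough bidisk
$B_r=\set{\abs x<r,\ \abs y<r}$,
\[
|\lambda^ue^{a}|\geq\theta^{-1},\qquad |\lambda^se^{b}|\leq\theta,\qquad
\abs b\leq C(\abs x+\abs y).
\]
Since $\lambda^s\notin\R$, we can fix $\delta>0$ such that the compact set
$L=\set{\lambda^se^{\eta}\,;\ \abs\eta\leq4\delta}$ is disjoint from $\R$. Then
fix a small $r$ with $2Cr/(1-\theta)\leq\delta$. An orbit segment
$(x_k,y_k)_{0\leq k\leq n}$ contained in $B_r$ satisfies
$\abs{x_k}\leq\theta^{n-k}r$ and $\abs{y_k}\leq\theta^kr$. Summing $b$ along it,
we get
\begin{equation}\label{eq:passage}
y_n=(\lambda^s)^n\,y_0\,e^{\eta}\quad\text{with}\quad\abs\eta\leq\delta.
\end{equation}

\smallskip
\noindent{\bf Step 2.-- Homoclinic points near $\tau$.}
Replacing $(\tau,h)$ by $(f^{-N}(\tau),h\circ f^N)$ for a large $N$, we may assume
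that $\tau\in B_r\cap\set{y=0}$. Some forward iterate $\sigma$ of $\tau$ lies in
$B_r\cap\set{x=0}$, and $y(\sigma)\neq0$. Choose two small disks in
$B_r\setminus\set p$:
\begin{itemize}
\item a disk $\Delta^s\subset W^s(p)$ through $\tau$, on which $y$ is a
coordinate (this is possible by transversality);
\item a disk $\Delta^u\subset W^u(p)$ through $\sigma$, on which
$y=y(\sigma)e^{\eta}$ with $\abs\eta\leq\delta$.
\end{itemize}
Put $\Delta_0=\Delta^u$, and let $\Delta_n$ be the component of
$f(\Delta_{n-1})\cap B_r$ that contains $f^n(\sigma)$. Since $\Delta^u$ is
transverse to $\set{x=0}$, the inclination lemma (see~\cite[\S 6.2]{KH}) says that
for large $n$ the $\Delta_n$ are graphs over $\set{\abs x<r}$, which converge to
$\set{y=0}$ in the $C^1$ sense. So, for large $n$, $\Delta_n$ meets $\Delta^s$
transversally at a point $\tau_n$, and $\tau_n\to\tau$. These points belong to
$H$. Each $\tau_n$ ends an orbit segment that starts on $\Delta^u$ and stays in
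$B_r$, so~\eqref{eq:passage} gives
\[
y(\tau_n)=(\lambda^s)^n\,y(\sigma)\,e^{\eta_n}\quad\text{with}\quad
\abs{\eta_n}\leq2\delta .
\]
In particular $y(\tau_n)\neq0$ and $y(\tau_{n+1})/y(\tau_n)\in L$.

Suppose that $dh_\tau$ does not vanish on $T_\tau\Delta^s$, so that its kernel
there is a real line. Since $h(\tau_n)=h(\tau)=0$, the argument of $y(\tau_n)$
converges modulo $\pi$ to the direction of this line. Every cluster value of
$y(\tau_{n+1})/y(\tau_n)$ is then real, which contradicts $L\cap\R=\emptyset$.
\end{proof}

\begin{pro}\label{pro:density}
Let $U$ be a connected open neighborhood of $p$. A real-analytic function
$h\colon U\to\C$ that vanishes on $H\cap U$ vanishes identically.
\end{pro}

\begin{proof}
We may assume that $h$ is real. By Lemma~\ref{lem:spiral} and induction, its
partial derivatives of all orders vanish on the non-empty set $H\cap U$.
\end{proof}

\begin{cor}\label{cor:eigen}
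If $h\colon\C^2\to\C$ is real-analytic and $h\circ f=ch+c'$ for some $c\in\C^*$
and $c'\in\C$, then $h$ is constant.
\end{cor}

\begin{proof}
The function $h_0=h-h(p)$ satisfies $h_0\circ f=ch_0$. For $\tau\in H$, the
sequence $c^nh_0(\tau)=h_0(f^n(\tau))$ tends to $0$ both as $n\to+\infty$ and as
$n\to-\infty$. Hence $h_0(\tau)=0$, and Proposition~\ref{pro:density} applies.
\end{proof}

\section{Real-analytic conjugacies}\label{sec:real}

Let now $g$ and $\varphi$ also be as in Theorem~\ref{mthm:holomorphic}.

\subsection{Along the invariant manifolds}

\begin{lem}\label{lem:leaves}
The restriction of $\varphi$ to $W^s(p)$ is holomorphic or antiholomorphic, and so
is its restriction to $W^u(p)$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $W^s(p)$. The point $q=\varphi(p)$ is a saddle
fixed point of $g$, because $dg_q$ is $\R$-linearly conjugate to $df_p$. Let
$\lambda'$ be its stable multiplier. The map $\varphi$ induces a diffeomorphism of
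Riemann surfaces $\psi\colon W^s(p)\to W^s(q)$ that conjugates $f$ to $g$. Writing
$d\psi_p(v)=\alpha v+\beta\overline v$ in local coordinates, we get
$\alpha\lambda^s=\lambda'\alpha$ and $\beta\overline{\lambda^s}=\lambda'\beta$.
As $\lambda^s\notin\R$, one of $\alpha$, $\beta$ is zero. Now the continuous
function
\[
\mu=\frac{|\dbar\psi|}{|\partial\psi|+|\dbar\psi|}\colon W^s(p)\to[0,1]
\]
does not depend on the holomorphic coordinates chosen at the source and at the
target, so $\mu\circ f=\mu$. All forward orbits in $W^s(p)$ converge to $p$. Hence
$\mu$ is identically equal to $\mu(p)$, which is $0$ or $1$.
\end{proof}

\subsection{No mixed conjugacy}

\begin{pro}\label{pro:mixed}
The map $\varphi$ cannot be holomorphic along $W^u(p)$ and antiholomorphic along
$W^s(p)$.
\end{pro}

\begin{proof}
Assume that it is.

\smallskip
\noindent{\bf Step 1.-- Two invariant line fields.}
At each point of $\C^2$, consider the complex subspaces
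\[
E^u=\ker\dbar\varphi\qquad\text{and}\qquad E^s=\ker\partial\varphi
\]
of the tangent space. By assumption $E^u$ contains the tangent line to $W^u(p)$ at
every point of $W^u(p)$, and likewise for $E^s$ and $W^s(p)$. So the determinants
$\det(\varphi_{\overline z},\varphi_{\overline w})$ and
$\det(\varphi_z,\varphi_w)$ vanish on $H$, hence on $\C^2$ by
Proposition~\ref{pro:density}. Thus $E^u$ and $E^s$ are non-zero at every point.
On the other hand $E^u\cap E^s\subset\ker d\varphi=\set0$. It follows that $E^u$
and $E^s$ are everywhere transverse complex lines. Being kernels of real-analytic
matrices of constant rank, they define real-analytic maps $\C^2\to\P^1$. They are
$f$-invariant, as one sees by taking the linear and antilinear parts of
$d\varphi\circ df=dg\circ d\varphi$.

\smallskip
\noindent{\bf Step 2.-- These line fields are holomorphic.}
By real-analyticity, it is enough to check this on a small ball $U$ around $p$.
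After a linear change of the source coordinates $(z,w)$, the lines $E^u$ and $E^s$
have finite slopes $m^u$ and $m^s$ on $U$. Put
\[
X=\partial_z+m^u\partial_w\qquad\text{and}\qquad Y=\partial_z+m^s\partial_w .
\]
By definition of $E^u$ and $E^s$, we have $\overline X\varphi=Y\varphi=0$. The
differentials of the two components of $\varphi$ are linearly independent over
$\C$, so their common kernel in the complexified tangent space has dimension $2$;
it is therefore spanned by $\overline X$ and $Y$. The bracket
\[
[\overline X,Y]=(\overline Xm^s)\,\partial_w-(Y\overline{m^u})\,
\partial_{\overline w}
\]
also annihilates $\varphi$, so it is a linear combination of $\overline X$ and
$Y$. It has no component along $\partial_{\overline z}$ or $\partial_z$, hence it
is zero. This means that
\begin{equation}\label{eq:across}
\overline Xm^s=\overline Ym^u=0 .
\end{equation}

Near a point of $H\cap U$, the branch of $W^s(p)$ through this point is a
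holomorphic graph $w=\gamma(z)$, and $m^s(z,\gamma(z))=\gamma'(z)$.
Differentiating with respect to $\overline z$, we find that $\overline Ym^s$
vanishes on $H\cap U$. So does $\overline Xm^u$, by the same argument along
$W^u(p)$. By Proposition~\ref{pro:density},
\begin{equation}\label{eq:along}
\overline Ym^s=\overline Xm^u=0
\end{equation}
on all of $U$. Since $\overline X$ and $\overline Y$ span the vectors of type
$(0,1)$, \eqref{eq:across} and~\eqref{eq:along} are the Cauchy--Riemann equations
for $m^s$ and $m^u$.

\smallskip
\noindent{\bf Step 3.-- Flat charts.}
Call a local holomorphic chart $(x,y)$ \emph{flat} if
\[
\ker dx=E^s,\qquad\ker dy=E^u,\qquad dx\wedge dy=\omega .
\]
Let us show that flat charts exist near every point. Local first integrals of the
two holomorphic line fields give a chart $(x,y)$ onto a bidisk that satisfies the
first two conditions. In this chart $\omega=A\,dx\wedge dy$, with $A$ holomorphic
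and nowhere zero, and $\varphi_{\overline x}=\varphi_y=0$. So $\varphi$ is a
holomorphic function of $(x,\overline y)$, and the same is true of
$B=\det(\varphi_x,\varphi_{\overline y})$. From
$\varphi^*\omega=B\,dx\wedge d\overline y$ we see that the Jacobian determinant of
$\varphi$, as a diffeomorphism of $\R^4$, is
\[
D=\frac{\varphi^*(\omega\wedge\overline\omega)}{\omega\wedge\overline\omega}
=-\frac{\abs B^2}{\abs A^2}.
\]
The chain rule gives $\abs{\jac(f)}^2\,D\circ f=\abs{\jac(g)}^2\,D$ on $\C^2$, so
$D$ is a non-zero constant by Corollary~\ref{cor:eigen}. Therefore
\[
\log A+\overline{\log A}=\log B+\overline{\log B}+\mathrm{const}
\]
on the bidisk. The term $\log B$ is annihilated by $\partial_y$, and the two
conjugate terms are annihilated by $\partial_x$. Hence
$\partial_x\partial_y\log A=0$, that is, $A=A_1(x)A_2(y)$. Replacing $x$ and $y$
by primitives of $A_1$ and $A_2$, and shrinking the domain, we obtain a flat
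chart.

\smallskip
\noindent{\bf Step 4.-- Conclusion.}
Two flat charts are locally related by $(x,y)\mapsto(u(x),v(y))$, with
$u'(x)v'(y)=1$; this forces $u$ to be affine. Conversely, if $(x,y)$ is flat then
so is $(cx+c',y/c)$, for all $c\in\C^*$ and $c'\in\C$. So, on the domain of a flat
chart $(x,y)$, the germs of first coordinates of flat charts are exactly the germs
of the functions $cx+c'$. Such a germ can thus be continued analytically along
every path. By the monodromy theorem, there is an entire function
$x\colon\C^2\to\C$ which, near every point, is the first coordinate of a flat
chart.

If $(x,y)$ is flat, then so is $(x\circ f,\ \jac(f)^{-1}\,y\circ f)$, because
$E^u$ and $E^s$ are $f$-invariant. Hence $x\circ f=cx+c'$ on some open set, with
$c\neq0$, and then on $\C^2$. By Corollary~\ref{cor:eigen}, $x$ is constant, which
is absurd.
\end{proof}

\subsection{Proof of Theorem~\ref{mthm:holomorphic}}
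By Lemma~\ref{lem:leaves}, after replacing $(\varphi,g)$ by
$(\kappa\circ\varphi,\overline g)$ if necessary, $\varphi$ is holomorphic along
$W^u(p)$. By the same lemma and Proposition~\ref{pro:mixed}, it is then
holomorphic along $W^s(p)$ too. At a point of $H$ the tangent lines to these two
curves span $\C^2$, so $\dbar\varphi=0$ on $H$. By Proposition~\ref{pro:density},
$\dbar\varphi=0$ everywhere. \qed

\subsection{A comment on complex tori}
Simple connectedness is used only in Step~4, and it cannot be dispensed with. The
matrix $\left(\begin{smallmatrix}i&1\\-1&0\end{smallmatrix}\right)$ has the
non-real eigenvalues $i(1\pm\sqrt5)/2$ and induces an Anosov automorphism of
$\C^2/\Lambda$, where $\Lambda=\Z[i]^2$. In linear coordinates that diagonalize
it, put $\varphi(x,y)=(x,\overline y)$. This map induces a conjugacy of mixed type
with a holomorphic automorphism of $\C^2/\varphi(\Lambda)$. Flat charts exist
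here, but $x$ is multivalued.

\section{Polynomial automorphisms}\label{sec:polynomial}

\subsection{Three classical facts}\label{subs:facts}
Let $f\in\Aut(\C^2)$ have positive entropy. Denote by $K_f^+$ and $K_f^-$ the sets
of points whose forward, respectively backward, orbit is bounded.
\begin{enumerate}
\item[(F1)] The map $f$ is conjugate in $\Aut(\C^2)$ to a composition of H\'enon
maps $(z,w)\mapsto(aw+P(z),z)$, with $a\neq0$ and $\deg P\geq2$
\cite{friedland-milnor}.
\item[(F2)] If $f$ is such a composition, then $K_f^+\cup K_f^-$ is disjoint from
$\set{\abs z=\abs w>R}$ for some $R>0$. The Green functions
$G_f^\pm\colon\C^2\to[0,\infty)$ are positive and pluriharmonic on
$\C^2\setminus K_f^\pm$, and $\max(G_f^+,G_f^-)=\log^+\norm{\cdot}+O(1)$ on $\C^2$
(see \cite[\S\S 2--3]{bs1} and~\cite{sibony}).
\item[(F3)] Every saddle fixed point of $f$ has a transverse homoclinic point
\cite[Thm~9.6]{bls}.
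\end{enumerate}

\subsection{Holomorphic conjugacies}
The next statement is due to Cantat and Dujardin~\cite{conjugate}.

\begin{pro}\label{pro:polynomial}
Let $f,g\in\Aut(\C^2)$ have positive entropy. If $\varphi$ is a biholomorphism of
$\C^2$ such that $\varphi\circ f=g\circ\varphi$, then $\varphi\in\Aut(\C^2)$.
\end{pro}

\begin{proof}
By (F1) we may assume that $f$ and $g$ are compositions of H\'enon maps. Since
$\varphi(K_f^\pm)=K_g^\pm$, (F2) shows that $u=(G_g^++G_g^-)\circ\varphi$ is
positive and pluriharmonic outside $K_f^+\cup K_f^-$, and that
$\log\norm\varphi\leq u+O(1)$.

Let $T_r$ be the torus $\set{\abs z=\abs w=r}$, let $R$ be given by (F2) for $f$,
and let $M$ be the maximum of $u$ on $T_{eR}$. For $\xi\in T_R$, the function
$t\mapsto u(e^t\xi)$ is positive and harmonic on the half-plane
$\set{\operatorname{Re}t>0}$. Harnack's inequality in this half-plane gives, for
real $t\geq1$,
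\[
u(e^t\xi)\leq t\,u(e\xi)\leq Mt .
\]
Hence $\max_{T_r}\norm\varphi=O(r^M)$ as $r\to\infty$. By Cauchy's estimates on
$T_r$, the coefficient of $z^jw^k$ in the Taylor series of $\varphi$ vanishes when
$j+k>M$. So $\varphi$ is polynomial, and by symmetry so is $\varphi^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{mthm:main}}
Let $p$ be the given saddle and $n$ its period. The polynomial automorphisms $f^n$
and $g^n$ have constant Jacobians and are conjugated by $\varphi$. For $f^n$, the
point $p$ is a saddle fixed point with non-real multipliers, and it has a
transverse homoclinic point by (F3). By Theorem~\ref{mthm:holomorphic}, one of
$\varphi$ and $\kappa\circ\varphi$ is a biholomorphism. The first conjugates $f$
to $g$ and the second conjugates $f$ to $\overline g$, so
Proposition~\ref{pro:polynomial} completes the proof. \qed

\begin{thebibliography}{10}

\bibitem{avez}
Andr\'e Avez.
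\newblock Anosov diffeomorphisms.
\newblock In {\em Topological Dynamics (Fort Collins, 1967)}, pages 17--51.
Benjamin, New York, 1968.

\bibitem{bls}
Eric Bedford, Mikhail Lyubich, and John Smillie.
\newblock Polynomial diffeomorphisms of $\C^2$. IV. The measure of maximal entropy
and laminar currents.
\newblock {\em Invent. Math.}, 112(1):77--125, 1993.

\bibitem{bs1}
Eric Bedford and John Smillie.
\newblock Polynomial diffeomorphisms of $\C^2$: currents, equilibrium measure and
hyperbolicity.
\newblock {\em Invent. Math.}, 103(1):69--99, 1991.

\bibitem{benoist-labourie}
Yves Benoist and Fran\c{c}ois Labourie.
\newblock Sur les diff\'eomorphismes d'Anosov affines \`a feuilletages stable et
instable diff\'erentiables.
\newblock {\em Invent. Math.}, 111:285--308, 1993.

\bibitem{bera-pal-verma}
Sayani Bera, Ratna Pal, and Kaushal Verma.
\newblock A rigidity theorem for H\'enon maps.
\newblock {\em Eur. J. Math.}, 6(2):508--532, 2020.

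\bibitem{brunella}
Marco Brunella.
\newblock Minimal models of foliated algebraic surfaces.
\newblock {\em Bull. Soc. Math. France}, 127(2):289--305, 1999.

\bibitem{conjugate}
Serge Cantat and Romain Dujardin.
\newblock Holomorphically conjugate polynomial automorphisms of $\C^2$ are
polynomially conjugate.
\newblock {\em Bull. Lond. Math. Soc.}, 2024. doi:10.1112/blms.13164.

\bibitem{rigidity}
Serge Cantat and Romain Dujardin.
\newblock Some rigidity results for polynomial automorphisms of $\C^2$.
\newblock arXiv:2411.10339, 2024.

\bibitem{multiplier}
Serge Cantat and Romain Dujardin.
\newblock Multiplier rigidity for complex H\'enon maps.
\newblock arXiv:2603.09445, 2026.

\bibitem{fatou}
Pierre Fatou.
\newblock Sur les \'equations fonctionnelles (troisi\`eme m\'emoire).
\newblock {\em Bull. Soc. Math. France}, 48:208--314, 1920.

\bibitem{friedland-milnor}
Shmuel Friedland and John Milnor.
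\newblock Dynamical properties of plane polynomial automorphisms.
\newblock {\em Ergodic Theory Dynam. Systems}, 9(1):67--99, 1989.

\bibitem{ghys}
\'Etienne Ghys.
\newblock Holomorphic Anosov systems.
\newblock {\em Invent. Math.}, 119(3):585--614, 1995.

\bibitem{KH}
Anatole Katok and Boris Hasselblatt.
\newblock {\em Introduction to the modern theory of dynamical systems}.
\newblock Cambridge University Press, Cambridge, 1995.

\bibitem{sibony}
Nessim Sibony.
\newblock Dynamique des applications rationnelles de $\mathbf P^k$.
\newblock In {\em Dynamique et g\'eom\'etrie complexes (Lyon, 1997)}, volume~8 of
{\em Panor. Synth\`eses}, pages 97--185. Soc. Math. France, Paris, 1999.

\end{thebibliography}
\end{document}
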